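# A short proof of the regularity theorem for the weak Kähler–Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Nezza and Lu proved that the maximal Kähler–Ricci flow starting from a closed positive current is smooth outside a Lelong superlevel set of that current. We derive this from two short maximum principle lemmas. The first bounds the metric by an exponential of the initial potential. The second turns local integrability of this bound into a local uniform bound. The proof uses neither Demailly's equisingular approximation nor generalized capacities, and it gives an explicit threshold that is linear in time. We also deduce their uniqueness and stability theorem.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$, and let $\eta$ be a smooth closed real $(1,1)$-form. We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$; other conventions only rescale the forms. Put $\chi=\eta-\operatorname{Ric}(\omega)$ and $\theta_t=\omega+t\chi$. The twisted Kähler–Ricci flow $\partial_t\omega_t=-\operatorname{Ric}(\omega_t)+\eta$ is equivalent to
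$$
\omega_t^n=e^{\dot\varphi_t}\omega^n,\qquad \omega_t=\theta_t+dd^c\varphi_t>0. \tag{1}
$$
For smooth strictly $\omega$-plurisubharmonic ($\omega$-psh) initial data, (1) has a unique smooth solution on $[0,T_{\max})$, where $T_{\max}=\sup\{t:[\theta_t]\text{ is Kähler}\}$; see [TZ].

For a quasi-psh function $u$, set
$$
\nu(u,x)=\liminf_{z\to x}\frac{u(z)}{\log|z-x|},\qquad \lambda(u)=\inf\{s>0: e^{-u/s}\in L^1(X)\}.
$$
In the notation of [DL], $\lambda(u)=1/(2c(u))$.

Let $\varphi_0$ be any $\omega$-psh function. By Siu's theorem [Si], the sets $D_\kappa=\{x:\nu(\varphi_0,x)\ge\kappa\}$, $\kappa>0$, are proper analytic subsets. Choose smooth strictly $\omega$-psh functions $\varphi_{0,j}$ decreasing to $\varphi_0$ [BK]. By the comparison principle, the corresponding solutions $\varphi_{t,j}$ decrease to a limit $\varphi_t$ that does not depend on this choice. This limit is the *maximal solution* of Guedj and Zeriahi [GZ].

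Call $(t,x)\in(0,T_{\max})\times X$ *regular* if $\varphi$ is a smooth solution of (1) near $(t,x)$.

**Theorem 1.** *Assume $\lambda(\varphi_0)<T_{\max}$. Then every $\varphi_t$ is $\theta_t$-psh, and there is $b>0$ such that $(t,x)$ is regular in each of the following cases:*

- *(a) $\nu(\varphi_0,x)<bt$;*
- *(b) $t>\lambda(\varphi_0)$;*
- *(c) $\nu(\varphi_s,x)=0$ for some $s\in[0,t)$.*

*In particular, for every $\varepsilon>0$ the flow is smooth on $[\varepsilon,T_{\max})\times(X\setminus D_{b\varepsilon})$.*

When all Lelong numbers of $\varphi_0$ vanish, that is, when $\lambda(\varphi_0)=0$, a *weak solution* is a smooth solution of (1) on $(0,T_{\max})\times X$ that tends to $\varphi_0$ in $L^1$ as $t\to0$.

**Theorem 2.** *Assume $\lambda(\varphi_0)=0$. Then $\varphi$ is the unique weak solution. If $\omega$-psh functions $u_k$ tend to $\varphi_0$ in $L^1$, the maximal solutions starting from $u_k$ tend to $\varphi$ in $C^\infty$ on compact subsets of $(0,T_{\max})\times X$.*

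### Previous results

Song and Tian [ST] started the flow from certain bounded potentials. Guedj and Zeriahi [GZ] constructed the maximal solution and proved (b). The main theorem of Di Nezza and Lu [DL, Theorem A] says that, when $\lambda(\varphi_0)<T_{\max}$, the flow is smooth outside $D_{\kappa(\varepsilon)}$ for $t>\varepsilon$, for some positive $\kappa(\varepsilon)$ decreasing to $0$ with $\varepsilon$. Theorem 2 is their Theorem B.

Their proof of Theorem A has four stages before Evans–Krylov theory applies:

1. Demailly's equisingular approximation, which rests on the Ohsawa–Takegoshi theorem, produces a weight with analytic singularities.
2. Their theory of generalized Monge–Ampère capacities gives a weighted $C^0$ estimate.
3. A weighted lower bound for $\dot\varphi$ is derived.
4. A weighted Laplacian estimate is derived.

Dang [Da] extended the theorem to Hermitian manifolds. The recent papers [DGL1, DGL2] take it as an input and study the behaviour of the flow near the singular set.

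### What is new

We replace all four stages by Lemmas 3 and 4 below. The point is to use $\varphi_0$ itself as the weight. The resulting bound on the metric, of the form $e^{(C-A\varphi_0)/t}$, can be infinite on a dense set. However, a high power of it is integrable wherever the Lelong number is small, and this is enough. No weight with analytic singularities is constructed, and the local $C^0$ estimate is a consequence of the metric estimate.

Theorem 1 contains [DL, Theorem A] under the same hypothesis, with $\kappa(\varepsilon)=b\varepsilon$ and with $b$ given by (7). Part (c) adds that a point stays regular once its Lelong number has vanished. A remark in [DL] asserts that one can take $\kappa(\varepsilon)=\varepsilon$ for integral classes. That is false in general, as Section 6 explains.

No estimate from [DL] or [GZ] is assumed. We do not treat the supplementary Theorems B′ and C of [DL].

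Several ideas are borrowed. The barrier and the upper bound for $\dot\varphi$ in Lemma 3 are adapted from [GZ, Lemma 2.9 and Proposition 3.1]. Test functions of the form $t\log(\text{trace})$ appear in [ST]. Lemma 4 is a parabolic relative of the argument of Błocki and Dinew [BD], who use Kołodziej's estimate to pass from $L^p$ to $L^\infty$ bounds on the Laplacian.

## 2. Classical tools

In Sections 2 and 3, $\varphi$ is a **smooth** solution of (1). To be able to restart the flow, we allow $\theta_t=\theta_0+t\chi$ with $\theta_0$ any smooth closed real $(1,1)$-form in a Kähler class. Write
$$
\operatorname{tr}_t=\operatorname{tr}_{\omega_t},\qquad L=\partial_t-\operatorname{tr}_t dd^c,\qquad \tau=\operatorname{tr}_t\omega,\qquad f=\tau+e^{\dot\varphi}.
$$
The eigenvalues of $\omega_t$ with respect to $\omega$ have product $e^{\dot\varphi}$, and their reciprocals have sum $\tau$. Hence
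$$
f\ge1,\qquad f^{-1}\omega\le\omega_t\le f^n\omega. \tag{2}
$$
Our task is therefore to bound $f$. We use four standard results.

**The Yau–Kołodziej theorem** [Y1, K]. Let $p>1$, and let $F\ge0$ be smooth with $\|F\|_{L^p}\le M$. Solve $(\omega+dd^cv)^n=c(F+1)\omega^n$, where $c$ is the normalizing constant, $\omega+dd^cv>0$ and $\sup v=0$. Then $v$ is smooth, and $|v|$ and $c^{-1}$ are bounded in terms of $X,\omega,p,M$. With the arithmetic–geometric mean inequality, this gives
$$
-C\le v\le0,\qquad \operatorname{tr}_t(\omega+dd^cv)\ge C^{-1}\big(Fe^{-\dot\varphi}\big)^{1/n}. \tag{3}
$$

**The Schwarz lemma** (Chern–Lu inequality; see [Y2]). For some $B=B(X,\omega)$,
$$
\operatorname{tr}_t dd^c\log\tau\ge\tau^{-1}\langle\operatorname{Ric}(\omega_t),\omega\rangle_{\omega_t}-B\tau.
$$
Along the flow, $\dot\tau=\langle\operatorname{Ric}(\omega_t)-\eta,\omega\rangle_{\omega_t}$, and $-\langle\eta,\omega\rangle_{\omega_t}\le C\tau^2$. Differentiating (1) gives $L\dot\varphi=\operatorname{tr}_t\chi$. So there is $K=K(X,\omega,\eta)\ge0$ with
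$$
L\log\tau\le K\tau,\qquad L\dot\varphi\le K\tau,\qquad L\log f\le K\tau. \tag{4}
$$
The third inequality follows from the first two, because $\log(e^x+e^y)$ is convex and its partial derivatives are positive with sum $1$.

**Skoda's theorem** [Sk]. If $u$ is quasi-psh, $q>0$ and $q\,\nu(u,x)<2$, then $e^{-qu}$ is integrable near $x$.

**Interior regularity** (Evans–Krylov and Schauder; see [BG, Theorem 4.1.4]). If $|\varphi|\le C$ and $C^{-1}\omega\le\omega_t\le C\omega$ on an open subset of space-time, then every derivative of $\varphi$ is bounded on its compact subsets, in terms of $C$ and the background data.

## 3. The two estimates

Fix $0<S<T_{\max}$. Since $[\theta_S]$ is Kähler, there are $\rho\in C^\infty(X)$ and $\delta\in(0,1]$ with
$$
S^{-1}\theta_S+dd^c\rho\ge2\delta\omega.
$$
Put $A=(K+1)/\delta\ge 1$. Let $\varphi$ be a smooth solution on $[0,S]\times X$ such that
$$
\varphi_0\le0,\qquad \|e^{-\varphi_0/S}\|_{L^p}\le M\quad\text{for some }p>1.
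$$
The letter $C$ denotes positive constants depending on $X,\omega,\eta,S,\rho,\delta,p,M$ and an upper bound for $\theta_0$, but not otherwise on $\varphi$.

**Lemma 3 (global estimate).** *On $(0,S]\times X$,*
$$
(1-t/S)\varphi_0+nt\log t-Ct\le\varphi_t\le Ct, \tag{5}
$$
$$
t\log f\le C-A\varphi_0. \tag{6}
$$

*Proof.* At a spatial maximum of $\varphi_t$ we have $\omega_t\le\theta_t\le C\omega$, so $\dot\varphi\le C$ there. Thus $\varphi_t\le Ct$.

Take $v$ as in (3) with $F=e^{-\varphi_0/S}$, and set
$$
w=\varphi_t-(1-t/S)\varphi_0-t(\rho+\delta v)-nt\log t+C_1t,
$$
with $C_1$ to be chosen. Since $\theta_t=(1-t/S)\theta_0+(t/S)\theta_S$,
$$
\begin{aligned}
\omega_t-dd^cw&=(1-t/S)\omega_0+t(S^{-1}\theta_S+dd^c\rho)+\delta t\,dd^cv\\
&\ge\delta t\,\omega+\delta t\,(\omega+dd^cv).
\end{aligned}
$$
Put $y=\dot\varphi+\varphi_0/S-n\log t$, so that $\dot w\ge y+C_1-C$. Taking traces and using (3), we get
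$$
Lw=\dot w-n+\operatorname{tr}_t(\omega_t-dd^cw)\ge\delta t\tau+\big(y+C^{-1}e^{-y/n}\big)+C_1-C.
$$
The bracket is bounded below for $y\in\mathbb R$. We can therefore fix $C_1$ so that $Lw\ge\delta t\tau$.

By (4) and the inequality $1+\log x\le x$,
$$
L\big(t\log(t\tau)\big)\le1+\log(t\tau)+Kt\tau\le(K+1)t\tau\le A\,Lw.
$$
From $L\dot\varphi=\operatorname{tr}_t\chi$ we also obtain
$$
L(t\dot\varphi-\varphi_t+\varphi_0-nt)=-\operatorname{tr}_t\omega_0\le0.
$$
The three functions to which we have applied $L$ extend continuously by $0$ to $t=0$. The maximum principle gives
$$
w\ge0,\qquad t\log(t\tau)\le Aw,\qquad t\dot\varphi\le\varphi_t-\varphi_0+nt.
$$
The first inequality completes (5). Since $\varphi_t\le Ct$ and $\varphi_0\le0$, we have $w\le C-\varphi_0$. So the other two inequalities bound both $t\log\tau$ and $t\dot\varphi$ by $C-A\varphi_0$. This proves (6). ∎

**Lemma 4 (local estimate).** *Let $U\subset X$ be open and $0<a<S$. Suppose that $f\le\Phi$ on $[a,S]\times U$, where $\Phi\in C^\infty(U)$ is independent of $t$ and $\int_U\Phi^{4n+2}\omega^n\le M'$. Then for every $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$,*
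$$
(t-a)\zeta^3f\le C\quad\text{on }[a,S]\times U,
$$
*where $C$ also depends on $\zeta$ and $M'$.*

*Proof.* Take $v$ as in (3) with $F=\zeta^n\Phi^{2n+1}$, whose $L^2$ norm is at most $\sqrt{M'}$. Since $\Phi\ge f\ge e^{\dot\varphi}$,
$$
Lv=\tau-\operatorname{tr}_t(\omega+dd^cv)\le\tau-C^{-1}\zeta f^2.
$$
The function $G=\log\big((t-a)\zeta^3f\big)+v$ attains its maximum at a point where $t>a$ and $\zeta>0$. We have $dd^c\log\zeta\ge-C\zeta^{-2}\omega$. So at this point, by (4) and $f\ge\max(1,\tau)$,
$$
0\le LG\le\frac1{t-a}+\frac{C\tau}{\zeta^2}-C^{-1}\zeta f^2\le\frac{Cf}{(t-a)\zeta^2}-C^{-1}\zeta f^2.
$$
Thus $(t-a)\zeta^3f\le C$ at the maximum point. Since $v$ is bounded, the same holds everywhere with a larger $C$. ∎

Now define
$$
b=\frac1{(2n+1)A}=\frac{\delta}{(2n+1)(K+1)}. \tag{7}
$$

**Corollary 5.** *Let $U\subset X$ be open and $0<a<S$. On each compact subset of $(a,S)\times U$, the function $\varphi$ and all its derivatives have bounds that depend on $\varphi_0$ only through $M$ and an upper bound for $\int_Ue^{-2\varphi_0/(ba)}\omega^n$.*

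*Proof.* By (6), Lemma 4 applies with $\Phi=e^{(C-A\varphi_0)/a}$, because $(4n+2)A=2/b$. By (2), on compact subsets of $(a,S]\times U$ we get $C^{-1}\omega\le\omega_t\le C\omega$, and hence $|\dot\varphi|\le C$. By (5), $|\varphi_S|\le C$. Integrating backwards from time $S$ bounds $|\varphi|$, and interior regularity applies. ∎

## 4. Proof of Theorem 1

Now $\varphi$ is the maximal solution. After subtracting a constant, we may assume $\varphi_{0,j}\le0$ for all $j$.

Take any $S\in(\lambda(\varphi_0),T_{\max})$. Then $e^{-\varphi_0/S}\in L^p$ for some $p>1$. Since $\varphi_{0,j}\ge\varphi_0$, Section 3 applies to all the $\varphi_{t,j}$ with the same $M$. In particular (5) passes to the limit, so $\varphi_t$ is $\theta_t$-psh for $t\le S$.

Suppose $0<t<S$ and $\nu(\varphi_0,x)<bt$. Choose $a<t$ with $\nu(\varphi_0,x)<ba$. By Skoda's theorem, $x$ has a neighbourhood $U$ with
$$
\int_Ue^{-2\varphi_{0,j}/(ba)}\omega^n\le\int_Ue^{-2\varphi_0/(ba)}\omega^n<\infty.
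$$
By Corollary 5 and the Arzelà–Ascoli theorem, the approximating solutions converge in $C^\infty_{\rm loc}((a,S)\times U)$. We have shown:
$$
(t,x)\text{ is regular if }0<t<S\text{ and }\nu(\varphi_0,x)<bt. \tag{8}
$$

*Proof of (c).* Choose $S$ as above with $S>t$. By (5),
$$
e^{-\varphi_s/(S-s)}\le Ce^{-\varphi_0/S}\in L^p.
$$
So the proof of (8) applies to the restarted solutions $\varphi_{s+\cdot,j}-Cs$, with $\theta_s$ and $S-s$ in place of $\theta_0$ and $S$. Their initial data decrease to $\varphi_s-Cs$. Since $\nu(\varphi_s,x)=0$, the point $(t,x)$ is regular.

*Proof of (b).* Choose $s\in(\lambda(\varphi_0),t)$. By (5) with $S=s$, the function $\varphi_s$ is bounded. Now apply (c).

*Proof of (a).* Fix one $S\in(\lambda(\varphi_0),T_{\max})$ and define $b$ by (7). Use (8) if $t<S$, and (b) if $t\ge S$. ∎

## 5. Proof of Theorem 2

We need two more standard facts. Suppose that $u_k\to u$ in $L^1$, where all these functions are $C\omega$-psh for a fixed $C$.

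- *Hartogs' lemma.* For continuous $h$, we have $\limsup_k\sup_X(u_k-h)\le\sup_X(u-h)$.
- *Uniform Skoda theorem* [DK, Z]. If $\lambda(u)=0$, then $\limsup_k\int_Xe^{-qu_k}\omega^n<\infty$ for every $q>0$.

Normalize $\varphi_0\le-1$. By Hartogs' lemma, all the approximations of $\varphi_0$ used below are eventually negative.

**Existence.** The maximal solution is smooth for $t>0$ by Theorem 1. It tends to $\varphi_0$ in $L^1$ by (5) and the inequalities $\varphi_t\le\varphi_{t,j}$.

**Uniqueness.** As in [DL], we shift time. A convex combination replaces their change of variables.

Fix $S>0$ so small that $\theta_t\ge\omega/2$ on $[0,2S]$. Let $\psi,\psi'$ be weak solutions. Apply (5) to the smooth solution $t\mapsto\psi_{s+t}$. By the uniform Skoda theorem, the constant is independent of small $s>0$. Letting $s\to0$ gives
$$
\psi_t\ge(1-t/S)\varphi_0+nt\log t-Ct,\qquad 0<t\le S. \tag{9}
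$$
This holds almost everywhere, hence everywhere, since both sides are quasi-psh.

For $\sigma\in(0,1)$ and $0<t\le S$, put $W_t=\psi_{t+\sigma S}-(1-\sigma)\psi'_t$. At a spatial minimum of $W_t$,
$$
\theta_{t+\sigma S}+dd^c\psi_{t+\sigma S}\ge(1-\sigma)(\theta_t+dd^c\psi'_t)+\sigma\theta_{t+S}.
$$
Concavity of $\log\det$ gives $\dot W\ge-n\sigma\log2$ there. Hence $\min_XW_t+n\sigma t$ is nondecreasing. By Hartogs' lemma and (9),
$$
\liminf_{t\to0}\min_XW_t\ge\inf_X\big(\psi_{\sigma S}-(1-\sigma)\varphi_0\big)\ge n\sigma S\log(\sigma S)-C\sigma S.
$$
Letting $\sigma\to0$, we get $\psi\ge\psi'$ on $(0,S]\times X$. By symmetry they are equal there. Uniqueness for smooth initial data extends the equality to all $t<T_{\max}$.

**Stability.** Let $\psi^k$ be the maximal solution starting from $u_k$. The bounds in (5) and Corollary 5 pass to maximal solutions. By the uniform Skoda theorem, for any fixed $0<a<S<T_{\max}$ they hold with $U=X$, uniformly for large $k$. So every subsequence of $(\psi^k)$ has a further subsequence converging in $C^\infty_{\rm loc}$ to a smooth solution $\psi$ that satisfies (9).

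For each $j$, Hartogs' lemma gives $u_k<\varphi_{0,j}+1/j$ for large $k$. By comparison, $\psi^k_t\le\varphi_{t,j}+1/j$, and therefore $\psi\le\varphi$. Together with (9), this shows that $\psi_t\to\varphi_0$ in $L^1$. By uniqueness, $\psi=\varphi$. ∎

## 6. The size of the threshold

This section is not used in the proofs above.

The linear order of $\kappa(\varepsilon)=b\varepsilon$ is the natural one, since $\nu(\varphi_t,x)\ge\nu(\varphi_0,x)-2nt$ by [DL, Theorem 4.5]. The slope $b$ cannot be universal, even for integral classes. This follows from an example of Qin [Q], and we verify the part we need.

Let $\pi:X\to\mathbb P^1$ be the Hirzebruch surface with a section $E$ satisfying $E^2=-k<0$, and let $D$ be a fibre. Take $\omega$ in the ample class $E+(k+1)D$, take $\chi=0$, and let
$$
\omega+dd^c\varphi_0=[E]+(k+1)[D].
$$
Then $T_{\max}=\infty$, and $\nu(\varphi_0,x)=2$ on $E\setminus D$.

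Let $s_D$ define $D$, with its norm pulled back from $\mathbb P^1$. For $0<r<1$ put $h_r=\log(|s_D|^2+r)$. Then $dd^ch_r\le Ce^{-h_r}\pi^*\omega_{FS}$. Since $\pi^*\omega_{FS}$ has rank one,
$$
\big(\omega+(k+1)Ce^{-h_r}\pi^*\omega_{FS}\big)^2\le C'e^{-h_r}\omega^2.
$$
The maximum principle, applied to $\varphi_{t,j}$ for large $j$, therefore gives
$$
\varphi_t\le(k+1-t)h_r+C''(1+t),\qquad t\le k+1,
$$
with $C''$ independent of $r$.

Letting $r\to0$ shows that $\omega_t-(k+1-t)[D]$ is a positive current. Its class $E+tD$ has degree $t-k$ on $E$. For $t<k$ this degree is negative, so the local potentials of the current are identically $-\infty$ on $E$.

Thus $\varphi_t=-\infty$ on $E$ for all $t<k$. Any valid threshold must then satisfy $\kappa(\varepsilon)\le2$ for all $\varepsilon<k$. For $k\ge3$ this rules out the choice $\kappa(\varepsilon)=\varepsilon$ in [DL, Remark 2.8].
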